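# One pile per threshold: a short proof of the optimal streaming guarantee for non-monotone submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaluf, Ene, Feldman, Nguyen and Suh showed that any offline $\alpha$-approximation for non-negative submodular maximization under a cardinality constraint yields a single-pass $(\frac{\alpha}{1+\alpha}-\varepsilon)$-approximation. We give a short, self-contained proof of their theorem, including its memory and update bounds. Our algorithm keeps one set per threshold and puts each element into the highest set that accepts it. The analysis chooses its threshold afterwards, according to the number of optimal elements that were lost. The set at that threshold is automatically small enough to replace the lost elements. No set has to be rounded or split, and no reduction to a known optimum value is needed.

## 1. Introduction

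Let $V$ be a finite set and let $f:2^V\to\mathbb R_{\ge0}$ be submodular:
$$f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)\qquad\text{for all }X,Y\subseteq V.$$
We assume neither monotonicity nor $f(\varnothing)=0$. Write $f(e\mid S)=f(S\cup\{e\})-f(S)$ for a marginal value. Fix an integer $k\ge1$ and call a set *feasible* if it has at most $k$ elements. Let $\operatorname{opt}(W)$ be the largest value of a feasible subset of $W$.

An *offline $\alpha$-approximation*, where $0<\alpha\le1$, takes a ground set $W$ and returns a feasible $T\subseteq W$ with $\mathbb E f(T)\ge\alpha\operatorname{opt}(W)$. In the streaming problem, the elements of $V$ arrive once each, in arbitrary order.

**Theorem A** (Alaluf et al. [1, Theorem 1]). *Suppose there is an offline $\alpha$-approximation whose space is nearly linear in the size of its ground set. Then for every constant $\varepsilon\in(0,1]$ there is a single-pass semi-streaming $(\frac{\alpha}{1+\alpha}-\varepsilon)$-approximation. It stores $O(k\varepsilon^{-2}\log\alpha^{-1})$ elements and computes $O(\varepsilon^{-2}\log(k/\alpha))$ marginal values per arriving element. It is deterministic if the offline algorithm is.*

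Logarithms inside $O(\cdot)$ are read as at least $1$. For $\alpha=1$ the ratio is $\frac12-\varepsilon$, and the constant $\frac12$ is optimal even for monotone functions [5].

### Previous proofs

Alaluf et al. first assume that $\operatorname{opt}(V)$ is approximately known. They grow disjoint sets using a common threshold near $\frac{\alpha}{1+\alpha}\operatorname{opt}(V)/k$. The main difficulty is that one of these sets, together with the stored optimal elements, may be too large to be feasible. They handle this with the multilinear extension, a rounding theorem, and a convex combination of two lower bounds. A second algorithm, analysed in seven further statements [1, Section 4], removes the assumption on $\operatorname{opt}(V)$.

Kuhnle [7] gave an elementary analysis for known $\operatorname{opt}(V)$ in five lemmas. He handles the same difficulty by distinguishing two cases and, in one of them, splitting the threshold set into a prefix and a suffix. He then invokes the guessing scheme of [2], which gives the weaker memory bound $O(k\varepsilon^{-2}\log k)$. His recent result on offline ground-set pruning [8] also argues with prefixes of disjoint greedy sets. The simplest previous route to all of Theorem A that I know is Kuhnle's analysis in [7] followed by [1, Section 4].

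### What is new

We prove the following statement directly.

**Theorem B.** *For every integer $p\ge2$ there is a deterministic single-pass algorithm that stores at most $(p^2+1)k$ elements, computes at most $1+\lceil p^2\ln k\rceil$ marginal values per arriving element, and ends holding a set $U$ and a feasible set $R$ with*
$$\operatorname{opt}(U)+f(R)\ \ge\ (1-1/p)^2\operatorname{opt}(V).$$

Theorem A follows by running the offline algorithm once on $U$. The streaming phase does not use $\alpha$, so the dependence on $\alpha$ in both resource bounds disappears.

The simplification comes from two changes.

1. **One family of sets.** The earlier algorithms keep a family of disjoint sets for each guess of the optimum. We keep a single disjoint family, with one set per threshold.
2. **A different threshold in the analysis.** If $b$ optimal elements are missing from $U$, we examine thresholds just above $f(R)/b$. Their sets have fewer than $b$ elements, so each fits in the places that the missing elements leave free. The feasibility difficulty never arises.

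The other ingredients are known. Geometric thresholds come from Badanidiyuru et al. [2]. Deleting thresholds according to the best value seen, and bounding the memory by a geometric series, come from Kazemi et al. [6]. Post-processing a union of disjoint sets is as in [1, 7]. The averaging step (5) below is [7, Lemma 3], a special case of [3, Lemma 2.2]. For monotone functions, Epasto et al. [4, Lemma 4.1] analyse a threshold that depends on the size of the comparison set. Everything we use is proved below.

## 2. The algorithm

Let $\rho=1-1/p^2$. The *thresholds* are the numbers $\rho^j$ for $j\in\mathbb Z$. Each threshold $\theta$ has a *pile* $S_\theta$, initially empty. We also keep a *record* set $R$, initially empty. A threshold $\theta$ and its pile are *live* while $\theta>f(R)/k$.

> **When an element $e$ arrives:**
>
> 1. Add $e$ to $S_\theta$ for the largest live $\theta$ with $f(e\mid S_\theta)\ge\theta$. If there is no such $\theta$, discard $e$ and skip step 2.
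> 2. If now $f(S_\theta)>f(R)$, replace $R$ by a copy of $S_\theta$ and delete all piles that are no longer live.
>
> **At the end,** output $R$ and the union $U$ of the live piles.

Only nonempty piles are stored, each with its threshold and current value. By submodularity, any threshold passing the test in step 1 is at most $f(e\mid\varnothing)$. So if some threshold passes, there is a largest one.

## 3. The proof

We use submodularity in two standard forms. First, $f(e\mid Y)\le f(e\mid X)$ whenever $X\subseteq Y$ and $e\notin Y$. Second, for any set $C$ and pairwise disjoint sets $D_1,\dots,D_r$,
$$f(C\cup D_1\cup\dots\cup D_r)-f(C)\ \le\ \sum_{i=1}^r\bigl(f(C\cup D_i)-f(C)\bigr).\tag{1}$$
This follows by induction, applying the definition to $C\cup D_1\cup\dots\cup D_{r-1}$ and $C\cup D_r$, whose intersection is $C$.

### Two properties of live piles

The value $f(R)$ never decreases. Hence a live pile has always been live and has only grown.

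*Live piles are small.* Between arrivals, every live $\theta$ satisfies
$$\theta\,|S_\theta|\ \le\ f(S_\theta)\ \le\ f(R).\tag{2}$$
The first inequality holds because $f(\varnothing)\ge0$ and each insertion gained at least $\theta$. The second holds initially and is maintained by step 2. Since $\theta>f(R)/k$, we get $|S_\theta|<k$. A pile therefore has at most $k$ elements just after an insertion, so $R$ is always feasible.

*Lost elements add little to live piles.* At the end of the stream,
$$f(e\mid S_\theta)<\theta\qquad\text{for every live }\theta\text{ and every }e\in V\setminus U.\tag{3}$$
Indeed, if $e$ had passed the test for $\theta$ on arrival, it would have entered a pile with threshold at least $\theta$. That pile would still be live, giving $e\in U$. So $e$ failed the test, and its marginal value on $S_\theta$ has not increased since.

### The guarantee

Let $O$ be an optimal feasible set. Put $b=|O\setminus U|$, and let $M$ be the final value of $f(R)$.

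If $b=0$, then $\operatorname{opt}(U)=\operatorname{opt}(V)$. If $M=0$, then all thresholds are live and, by (2), all piles are empty. In that case (3) gives $f(e\mid\varnothing)\le0$ for every $e$, and (1) gives $\operatorname{opt}(V)=f(\varnothing)=\operatorname{opt}(U)$. So we may assume $b,M>0$.

Let $\theta$ be any of the $p$ smallest thresholds strictly greater than $M/b$. It is live because $b\le k$. By Bernoulli's inequality,
$$b\theta\ \le\ \rho^{-p}M\ \le\ \frac{M}{1-1/p}.$$
By (2), $|S_\theta|\le M/\theta<b$. Hence $C=(O\cap U)\cup S_\theta$ is a feasible subset of $U$. Adding the $b$ lost elements to $C$ and using (1) and (3), we get
$$f(O\cup S_\theta)\ \le\ f(C)+\sum_{e\in O\setminus U}f(e\mid C)\ \le\ \operatorname{opt}(U)+b\theta\ \le\ \operatorname{opt}(U)+\frac{M}{1-1/p}.\tag{4}$$

These $p$ piles are disjoint, since each element enters at most one pile. Summing over them, (1) and non-negativity give
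$$\sum_\theta\bigl(f(O\cup S_\theta)-f(O)\bigr)\ \ge\ f\Bigl(O\cup\bigcup_\theta S_\theta\Bigr)-f(O)\ \ge\ -f(O).\tag{5}$$
So one of them has $f(O\cup S_\theta)\ge(1-1/p)f(O)$. Substituting this into (4) and multiplying by $1-1/p$ yields
$$(1-1/p)^2\operatorname{opt}(V)\ \le\ \operatorname{opt}(U)+M.$$

### Memory and update cost

Consider any moment between arrivals. If $f(R)=0$, all piles are empty by (2). Otherwise, list the live thresholds as $\theta_0<\theta_1<\cdots$. Then $\theta_j>\rho^{-j}f(R)/k$, so (2) gives
$$\sum_{j\ge0}|S_{\theta_j}|\ <\ k\sum_{j\ge0}\rho^j\ =\ p^2k.$$
Including $R$ and the arriving element, at most $(p^2+1)k$ elements are stored.

By (2), every pile with $\theta>f(R)$ is empty. The single value $f(e\mid\varnothing)$ therefore decides the test in step 1 for all such thresholds. The other live thresholds lie in $(f(R)/k,\,f(R)]$. Since $\ln(1/\rho)\ge1/p^2$, there are at most $\lceil p^2\ln k\rceil$ of them, and each needs one marginal value. Step 2 needs no further query, because the new value of the pile is its old value plus the marginal value just computed.

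This proves Theorem B. $\qquad\blacksquare$

### Proof of Theorem A

Take $p=\max\{2,\lceil1/\varepsilon\rceil\}$. After the stream, run the offline algorithm on $U$ and return the better of its output and $R$.

The sets $R$ and $U$ are not random. So the expected value $w$ of the returned set satisfies $w\ge f(R)$ and $w\ge\alpha\operatorname{opt}(U)$. By Theorem B,
$$\Bigl(1+\frac1\alpha\Bigr)w\ \ge\ f(R)+\operatorname{opt}(U)\ \ge\ \Bigl(1-\frac2p\Bigr)\operatorname{opt}(V).$$
Since $\frac{\alpha}{1+\alpha}\le\frac12$ and $\frac1p\le\varepsilon$, it follows that
$$w\ \ge\ \Bigl(\frac{\alpha}{1+\alpha}-\varepsilon\Bigr)\operatorname{opt}(V).$$

The algorithm stores $O(k\varepsilon^{-2})$ elements and computes $O(\varepsilon^{-2}\log k)$ marginal values per arrival. The offline call uses space nearly linear in $|U|=O(k\varepsilon^{-2})$, so the whole algorithm is semi-streaming. That call is the only possible source of randomness. $\qquad\blacksquare$

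## 4. Comparison

| | Alaluf et al. [1] | Kuhnle [7] | This proof |
|---|---|---|---|
| Reduction to a known optimum value | second algorithm and analysis | cited from [2] | not needed |
| Separate case for a set that fills up | yes | yes | not needed |
| Combining a threshold set with the stored optimal elements | multilinear extension and rounding | two cases and a prefix/suffix split | the union is already feasible |
| Stored elements | $O(k\varepsilon^{-2}\log\alpha^{-1})$ | $O(k\varepsilon^{-2}\log k)$ | $O(k\varepsilon^{-2})$ |

The post-processing also differs. We make one offline call on $O(k\varepsilon^{-2})$ elements, whereas [1] makes one call per guess, each on $O(k\varepsilon^{-1})$ elements. Which is faster depends on the offline algorithm, and the difference does not affect Theorem A.

## References

[1] N. Alaluf, A. Ene, M. Feldman, H. L. Nguyen and A. Suh. An optimal streaming algorithm for submodular maximization with a cardinality constraint. *Mathematics of Operations Research*, 2022. Preliminary version in ICALP 2020. Numbering follows arXiv:1911.12959.

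[2] A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi and A. Krause. Streaming submodular maximization: massive data summarization on the fly. KDD 2014, 671–680.

[3] N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014, 1433–1452.

[4] A. Epasto, S. Lattanzi, S. Vassilvitskii and M. Zadimoghaddam. Submodular optimization over sliding windows. WWW 2017. arXiv:1610.09984.

[5] M. Feldman, A. Norouzi-Fard, O. Svensson and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020, 1363–1374; *Journal of the ACM*, 2023.

[6] E. Kazemi, M. Mitrovic, M. Zadimoghaddam, S. Lattanzi and A. Karbasi. Submodular streaming in all its glory: tight approximation, minimum memory and low adaptive complexity. ICML 2019, 3311–3320.

[7] A. Kuhnle. Simultaneous sieves: a deterministic streaming algorithm for non-monotone submodular maximization. arXiv:2010.14367, 2020.

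[8] A. Kuhnle. Submodular ground-set pruning: monotone tightness and a non-monotone separation. arXiv:2605.04428, 2026.
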